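\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\diag}{\mathrm{diag}}
\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{cor}[MainTheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}

\begin{document}

\title{The generating rank of a polar Grassmannian\\ over a non-commutative division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardinali, Giuzzi and Pasini proved that the $k$-Grassmannian of a Hermitian polar space of rank $n>k$ in dimension $N$ over a field other than $\FF_4$ has generating rank $\binom Nk$. We drop the assumption of commutativity and find that the order of growth changes. Over every non-commutative division ring the line-Grassmannian has generating rank between $N-1$ and $O(N\log^3N)$, and the $k$-Grassmannian is generated by $N^{\lceil k/2\rceil+o(1)}$ points. We also show that their upper bound $2^n$ for orthogonal dual polar spaces is an equality for every positive defect.
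\end{abstract}

\section{Introduction}

\subsection{Basics on generation}

A set $\Sigma$ of points of a point-line geometry $\Gamma$ is a \emph{subspace} if it contains each line which it meets in two or more points. A set of points \emph{generates} the smallest subspace containing it. The least size of a set generating all of $\Gamma$ is the \emph{generating rank} $\gr(\Gamma)$.

Let $W$ be a right vector space over a division ring $\KK$. Given subspaces $Z\subset M$ of dimensions $k-1$ and $k+1$, the $k$-subspaces between them form a \emph{pencil}. The \emph{projective Grassmannian} $\cG_k(W)$ has the $k$-subspaces of $W$ as points and the pencils as lines. For a polar space $\cP$ of rank $n>k$, the \emph{polar Grassmannian} $\cP_k$ is defined in the same way, using singular subspaces only. The \emph{dual polar space} $\cP_n$ has the singular $n$-subspaces as points; a line consists of all those through a given singular $(n-1)$-subspace.

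\subsection{The problem considered here}

We study $\gr(\cP_k)$ when $\cP$ is defined by a non-degenerate pseudo-quadratic form over a non-commutative division ring. In characteristic different from $2$ these are the polar spaces of Hermitian and skew-Hermitian forms. In any characteristic they include all polar spaces of finite rank $n\geq4$ with non-commutative coordinates \cite[Chapter 8]{Tits}.

\subsubsection{Known results}

Let $\cP$ be a non-degenerate Hermitian polar space of rank $n$ in an $N$-dimensional space over a field other than $\FF_4$. The main theorem of Cardinali, Giuzzi and Pasini \cite[Theorem 1]{CGP} states that
\begin{equation}\label{binomial}
\gr(\cP_k)=\binom Nk\qquad(1\leq k<n).
\end{equation}
The case $N=2n$ is due to Blok and Cooperstein \cite{BC}. The lower bound in \eqref{binomial} comes from the Pl\"ucker embedding, which requires commutativity. For quadratic forms the picture depends more delicately on the field: the universal embedding of the line-Grassmannian involves its derivations \cite{Pasini}.

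Little is known over a non-commutative $\KK$. The coordinate subspaces still generate $\cG_k(\KK^N)$, which gives the bound $\binom Nk$ (see \cite{BB,CS}). For $1<k<N-1$ this geometry has no projective embedding, and its hyperplanes were classified by Hall and Shult \cite{HS}. Some flag geometries have infinite generating rank whenever $\KK$ is not finitely generated \cite{CGP3}. We know of no earlier bound on $\gr(\cP_k)$ for $1<k<n$ over a non-commutative $\KK$.

Finally, let $\cQ$ be the polar space of a non-degenerate quadratic form of Witt index $n\geq 2$ over a field, and let $d$ be the dimension of its anisotropic part. It is proved in \cite[Theorem 2 and \S5.2]{CGP} that $\gr(\cQ_n)\leq2^n$ under the following hypothesis:
\begin{itemize}
\item[(D)] $d>0$ and, in characteristic $2$, the bilinearization does not vanish identically on the anisotropic part.
\end{itemize}
Equality was known for $d\leq2$. Whether it holds for $d>2$ is left open in \cite{CGP}.

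\subsubsection{Main results}

\begin{MainTheo}\label{MT1}
For every $k\geq2$ there is a constant $C_k$ with the following property. Let $\KK$ be any non-commutative division ring, and let $\cP$ be the polar space of a non-degenerate pseudo-quadratic form of Witt index $n>k$ on a $\KK$-vector space of finite dimension $N$. Then
\[
N-k+1~\leq~\gr(\cP_k)~\leq~C_k\,N^{\lceil k/2\rceil}(\log N)^{3\lfloor k/2\rfloor}.
\]
In particular $N-1\leq\gr(\cP_2)\leq C_2N(\log N)^3$.
\end{MainTheo}

The constant does not depend on $\KK$, on the rank or on the defect. For $k=2$ the theorem determines the generating rank up to a power of $\log N$: it is almost linear in $N$, whereas over a field it is quadratic. Since $\lceil k/2\rceil<k$, comparison with \eqref{binomial} gives the following.

\begin{cor}
For every $k\geq2$ there is a number $N_k$ such that the following holds. Let $\cP$ be defined by a non-degenerate $(\sigma,\varepsilon)$-quadratic form with $\sigma\neq\mathrm{id}$, of Witt index $n>k$ and finite dimension $N\geq N_k$, over a division ring $\KK\neq\FF_4$. Then $\gr(\cP_k)=\binom Nk$ if and only if $\KK$ is commutative.
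\end{cor}

Theorem \ref{MT1} does not give the exact generating rank, and for $k\geq3$ it does not determine the exponent of $N$; see Problem \ref{problem}. Our last result answers the question on orthogonal dual polar spaces.

\begin{MainTheo}\label{MT3}
For every non-degenerate quadratic form of finite Witt index $n\geq 2$ over a field we have $\gr(\cQ_n)\geq2^n$. Hence $\gr(\cQ_n)=2^n$ whenever {\rm(D)} holds, for finite or infinite $d$.
\end{MainTheo}

Non-commutativity is exploited through Dieudonn\'e's observation \cite{D1} that $\diag(\kappa,1)$ is a product of elementary matrices when $\kappa$ is a commutator. This allows one generator to produce many independent points at once. We arrange these steps by means of a quadratic weight. That device goes back to Behrend \cite{Behrend}, and it appears in related forms in work on matrix multiplication \cite{Strassen} and on induced matchings \cite{AMS}.

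\paragraph{Organization of the paper}
Section \ref{prelim} collects the facts on forms which we need. Section \ref{proj} deals with projective Grassmannians and contains the core of the argument. In Section \ref{polar} we reduce the polar case to the projective one and prove Theorem \ref{MT1}. Theorem \ref{MT3} is proved in Section \ref{orth}. Up to the end of Section \ref{polar}, $\KK$ is a non-commutative division ring and all vector spaces are finite-dimensional.

\section{Preliminaries on polar spaces}\label{prelim}

\subsection{Pseudo-quadratic forms}

We refer to \cite[Chapter 8]{Tits} for this material. A $(\sigma,\varepsilon)$-quadratic form on $V$ is a map $q(x)=g(x,x)+\Lambda$ into $\KK/\Lambda$, where $g$ is $\sigma$-sesquilinear and $\Lambda=\{t-t^\sigma\varepsilon:t\in\KK\}$. As $\KK$ is not commutative, $\sigma\neq\mathrm{id}$ and $\Lambda\neq0$. Multiplying $g$ by a scalar does not change the polar space, so we may assume that $1\in\Lambda$. Then $\varepsilon=-1$ and $\sigma$ is an involution, which we write as $t\mapsto\bar t$. Thus
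\[
\Lambda=\{t+\bar t:t\in\KK\},\qquad q(x+y)=q(x)+q(y)+f(x,y),\qquad q(xa)=\bar a\,q(x)\,a,
\]
where $f(x,y)=g(x,y)-\overline{g(y,x)}$ is skew-Hermitian and $f(xa,yb)=\bar af(x,y)b$. We have $\bar a\Lambda a\subseteq\Lambda$, so the inverse of a non-zero element of $\Lambda$ lies in $\Lambda$.

A vector $x$ is \emph{singular} if $q(x)=0$; then $f(x,x)=0$. A subspace is singular if all its vectors are; then $f$ vanishes on it. The symbol $\perp$ refers to $f$, and angle brackets denote vector spans. The form $q$ is \emph{non-degenerate} if $V^\perp$ contains no non-zero singular vector.

A \emph{hyperbolic pair} is a pair $e,e'$ of singular vectors with $f(e,e')=1$. A subspace $H$ is \emph{hyperbolic} if it has a \emph{hyperbolic basis}, that is, a basis made of mutually orthogonal hyperbolic pairs. In that case $V=H\oplus H^\perp$. If $e$ is singular and $f(e,y)=1$, then $q(y+e\lambda)=q(y)+\bar\lambda$. Therefore
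\begin{equation}\label{adjust}
y+e\lambda\ \text{ is singular for a suitable }\lambda\in\KK.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(1)]
\item A subspace which contains a hyperbolic pair is spanned by singular vectors.
\item If $H$ is hyperbolic of dimension $2r$ and $X\subseteq V$ has dimension $j\leq r$, then $H\cap X^\perp$ contains a hyperbolic subspace of dimension $2(r-j)$.
\item Every non-zero subspace $U$ can be written as $U_1\oplus w\KK$ with $w\neq 0$ and $w\perp U_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $y$, add a multiple of $e'$ to obtain $f(e,y)=1$, and apply \eqref{adjust}.

(2) By induction we may assume $j=1$. After projecting onto $H$ we may also assume $X=y\KK$ with $0\neq y\in H$. Take a singular $e\in H$ with $f(e,y)=1$. By \eqref{adjust} the plane $\langle e,y\rangle$ is hyperbolic. By Witt's theorem so is its orthogonal complement in $H$.

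(3) This is clear if $f$ vanishes on $U$. Otherwise $f(w,w)\neq0$ for some $w\in U$, and we take $U_1=U\cap w^\perp$. Indeed, if $f(w,w)=0$ for all $w\in U$, then $f(x,y)=\overline{f(x,y)}$ for all $x,y\in U$, which forces $\sigma=\mathrm{id}$.
\end{proof}

\subsection{Subspaces and stars}

Let $q$ be non-degenerate of Witt index $n\geq2$, with polar space $\cP$. A \emph{hyperplane} of a geometry is a proper subspace which meets every line. We use the following standard fact (see \cite[\S2.1]{CGP}).
\begin{itemize}
\item[(M)] In a non-degenerate polar space of rank at least $2$ with thick lines, every hyperplane is a maximal subspace.
\end{itemize}
The next lemma is essentially a case of the main theorem of \cite{CGP2}. That theorem leaves out certain quadrangles over quaternions, which we need, so we give a proof. We identify a non-zero vector with the point it represents.

\begin{lemma}\label{linear}
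Let $\Sigma$ be a subspace of $\cP$ containing a hyperbolic basis $e_1,e_1',e_2,e_2'$ of a $4$-dimensional subspace $H$. Then $\Sigma$ contains every singular point of the vector span of $\Sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\Sigma$ contains the singular points of $H$.} Write $(a,b,c,d)$ for $e_1a+e_1'b+e_2c+e_2'd$. The set $\Sigma$ contains the four lines joining orthogonal basis vectors. Hence it contains $(a,b,c,d)$ whenever $(a,0,c,0)\perp(0,b,0,d)$ or $(a,0,0,d)\perp(0,b,c,0)$. In particular it contains all the points
\[
y=(-\bar dc,1,c,d),\qquad z=(\bar c_1d_1,1,c_1,d_1).
\]
With $\gamma=c-c_1$, $\delta=d-d_1$ and $s=\bar c_1d$, we compute $f(y,z)=-\bar\gamma\delta-(s+\bar s)$. So, given $(\gamma,\delta)\neq(0,0)$ with $\bar\gamma\delta\in\Lambda$, we can take $c_1=1$ and choose $d$ so that $y\perp z$. Then $y-z=(*,0,\gamma,\delta)$ is in $\Sigma$. Joining these points to $e_1$ gives all singular points of $H\cap e_1^\perp$. As $e_1'\in\Sigma$, the claim follows from (M).

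\emph{Step 2: if $x\in\Sigma\setminus H$, then $\Sigma$ contains the singular points of $H+x\KK$.} Write $x=h+w$ with $h\in H$ and $w\in H^\perp$. If $w$ is not singular, then $q$ is non-degenerate on $H+x\KK$ and (M) applies. If $w$ is singular, then $h$ is singular and orthogonal to $x$, so $w\in\Sigma$. Every singular point of $H+w\KK$ then lies on a singular line joining $w$ to a point of $H$.

\emph{Step 3: if $\Sigma$ contains the singular points of two subspaces $U_1,U_2\supseteq H$, then it contains those of $U_1+U_2$.} Let $x\in U_1+U_2$ be singular. If $x\perp H$, then $x$ lies on the singular line through $e_1$ and $x+e_1$. So we may assume $x\not\perp H$. Write $x=x_1+x_2$ with $x_i\in U_i$, and choose a hyperbolic pair $e,e'$ in $H\cap x^\perp$. Add to $x_1$ first a vector of $H$, to make it orthogonal to $x$, and then multiples of $e'$ and $e$. By \eqref{adjust} we obtain a singular vector $y\in x_1+H$ with $y\perp x$. Now $y\in U_1$ and $x-y\in U_2$ are singular and orthogonal, so $x\in\Sigma$.

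The lemma follows from Steps 2 and 3 by induction on the dimension.
\end{proof}

Let $1\leq k<n$ and let $Z$ be a singular $(k-1)$-subspace. The \emph{star} of $Z$ is the set of singular $k$-subspaces containing $Z$. It is a subspace of $\cP_k$, isomorphic to the polar space of $Z^\perp/Z$. Lemma \ref{linear}, applied to that polar space, gives the following.

\begin{corollary}\label{star}
Let $\Sigma$ be a subspace of $\cP_k$. Let $A$ be a set of singular vectors of $Z^\perp\setminus Z$ which includes a hyperbolic basis of a $4$-dimensional subspace. If $Z+y\KK\in\Sigma$ for all $y\in A$, then $\Sigma$ contains every singular $k$-subspace between $Z$ and $Z+\langle A\rangle$.
\end{corollary}

\subsection{The ring generated by $\Lambda$}

We need a weak form of a result of Dieudonn\'e \cite{D2}.

\begin{lemma}\label{ring}
Let $R$ be the subring of $\KK$ generated by $\Lambda$. Then $\KK$ is generated by four elements as a left $R$-module.
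\end{lemma}
\begin{proof}
For $a\in\KK$ and $\lambda\in\Lambda$ we have $a\lambda-\lambda a=(a\lambda+\lambda\bar a)-\lambda(a+\bar a)\in R$. Suppose that $c=b\lambda-\lambda b\neq0$ for some $b\in\KK$ and $\lambda\in\Lambda$. Then, for every $a\in\KK$,
\[
ac=(ab\lambda-\lambda ab)-(a\lambda-\lambda a)b\in R+Rb.
\]
Hence $\KK=R+Rb$.

Suppose now that $\Lambda$ is central. Then $xy-\bar yx=(xy+\bar y\bar x)-\bar y(x+\bar x)\in R+Ry$ for all $x,y\in\KK$. Choose $a,b$ which do not commute and put $M=R+Ra+Rb+Rab$. Modulo $M$ we have $xab\equiv\bar b\bar ax$, and also $xab\equiv\bar axb\equiv\bar a\bar bx$. So $(\bar a\bar b-\bar b\bar a)x\in M$ for every $x$, whence $M=\KK$.
\end{proof}

\section{Projective Grassmannians}\label{proj}

\subsection{The case $k=2$}

Fix a subspace $\Sigma$ of $\cG_2(W)$. For $x,y\in W$ write $x\sim y$ if $x$ and $y$ are linearly dependent or $\langle x,y\rangle\in\Sigma$. This relation is symmetric. As $\Sigma$ is closed under pencils,
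\begin{equation}\label{bilinear}
\{y\in W:x\sim y\}\ \text{ is a vector subspace of $W$, for every }x\in W.
\end{equation}
For subsets $A,B$ of $W$, we write $A\sim B$ if $a\sim b$ for all $a\in A$ and $b\in B$. By \eqref{bilinear}, $A\sim B$ implies $\langle A\rangle\sim\langle B\rangle$.

\begin{lemma}\label{split}
If $\{a,b\}\sim\{a',b'\}$ and $a+a'\sim b+b'$, then $a\sim b$.
\end{lemma}
\begin{proof}
Put $D=\langle a,b\rangle$, so that $D\sim\{a',b'\}$, and let
\[
\cR=\{(x,y)\in D\times D:\ x+a'\sim y+b'\}.
\]
Then $(a,b)\in\cR$. Let $(x,y)\in\cR$ and $\lambda\in\KK$. From $x\sim x$ and $x\sim a'$ we get $x+a'\sim x$. Hence $x+a'\sim y+b'+x\lambda$, that is, $(x,y+x\lambda)\in\cR$. In the same way $(x+y\lambda,y)\in\cR$. So $\cR$ is invariant under right multiplication by the group $E$ generated by the elementary $2\times2$ matrices. For $\mu\neq0$ this group contains
\begin{equation}\label{weyl}
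\begin{pmatrix}1&\mu\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\mu^{-1}&1\end{pmatrix}
\begin{pmatrix}1&\mu\\0&1\end{pmatrix}
=\begin{pmatrix}0&\mu\\-\mu^{-1}&0\end{pmatrix},
\end{equation}
and therefore it contains $\diag(\mu,\mu^{-1})$. Choose $\mu,\nu$ with $\kappa:=\mu\nu\mu^{-1}\nu^{-1}\neq1$. Then
\[
\diag(\mu,\mu^{-1})\,\diag(\nu,\nu^{-1})\,\diag((\nu\mu)^{-1},\nu\mu)=\diag(\kappa,1)\in E,
\]
so $(a\kappa,b)\in\cR$. Thus $b+b'$ is related to both $a\kappa+a'$ and $a+a'$. Hence it is related to $a(\kappa-1)$, and so to $a$. Since $a\sim b'$, we conclude that $a\sim b$.
\end{proof}

\begin{note}
The lemma already shows that five points generate $\cG_2(\KK^4)$. Over a field six are needed.
\end{note}

Let $\beta(r)$ be the least integer with the following property. For any two subspaces $A,B$ of dimension at most $r$ in a $\KK$-space $W$, there is a set $S$ of at most $\beta(r)$ points of $\cG_2(W)$ such that, for every subspace $\Sigma\supseteq S$,
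\[
A\sim A\ \text{ and }\ B\sim B\quad\Longrightarrow\quad A\sim B.
\]
The function $\beta$ is non-decreasing. By pairing bases of $A$ and $B$ we see that $\beta(r)\leq r^2$.

\begin{lemma}\label{recursion}
For all positive integers $m$ and $w$ we have $\beta(mw)\leq(2m-1)\,\beta(w+4m^2)$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be spanned by vectors $a(x,s)$ and $b(y,t)$ respectively, where $0\leq x,y<m$ and $0\leq s,t<w$. Put $a(x,s)=b(y,s)=0$ for all other integers $s$. For $0\leq c\leq2m-2$ and $i,j\in\mathbb Z$ define
\[
a_c(i)=\sum_{x=0}^{m-1}a(x,i+2cx),\qquad b_c(j)=\sum_{y=0}^{m-1}b(y,j+2cy).
\]
For a fixed $c$, let $A_c\subseteq A$ and $B_c\subseteq B$ be the spans of these vectors. As $a_c(i)=b_c(i)=0$ unless $-2c(m-1)\leq i<w$, both spans have dimension at most $w+4m^2$. Take a set $S_c$ for the pair $A_c,B_c$ as in the definition of $\beta$, and let $S$ be the union of these $2m-1$ sets.

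Let $\Sigma\supseteq S$ satisfy $A\sim A$ and $B\sim B$. Then $A_c\sim B_c$ for every $c$. We show that $a(x,s)\sim b(y,t)$ for all $x,s,y,t$. Give the quadruple $(x,s,y,t)$ the \emph{weight}
\[
s+t-(x+y)^2.
\]
Only finitely many quadruples can be counterexamples. Suppose that $(x,s,y,t)$ is one of least weight, and put $c=x+y$, $i=s-2cx$ and $j=t-2cy$. For any $x',y'$, the weight of $(x',i+2cx',y',j+2cy')$ equals
\[
i+j+c^2-(x'+y'-c)^2.
\]
This is smaller than the weight of $(x,s,y,t)$ unless $x'+y'=c$.

Now put $a=a(x,s)$, $b=b(y,t)$, $a'=a_c(i)-a$ and $b'=b_c(j)-b$. The summands of $b'$ have $y'\neq y$, hence $x+y'\neq c$. By minimality $a$ is related to each of them, so $a\sim b'$. Similarly $a'\sim b$. Moreover $a\sim a'$ and $b\sim b'$, because $A\sim A$ and $B\sim B$. Finally $a+a'\sim b+b'$, because $A_c\sim B_c$. Lemma \ref{split} yields $a\sim b$, a contradiction.
\end{proof}

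\begin{prop}\label{lines}
There is an absolute constant $C$ such that $\gr(\cG_2(\KK^M))\leq CM(\log M)^3$ for all $M\geq2$.
\end{prop}
\begin{proof}
Given $r$, put $m=\lceil r^{3/10}\rceil$, $w=\lceil r/m\rceil$ and $r'=w+4m^2$. Then $r'=(1+o(1))r^{7/10}$, so
\[
(2m-1)\,r'(\log r')^2=(0.98+o(1))\,r(\log r)^2.
\]
Hence there is an $r_0$ such that, for $r\geq r_0$, we have $2\leq r'<r$ and the left side is at most $r(\log r)^2$. Choose $C'$ with $r^2\leq C'r(\log r)^2$ for $2\leq r<r_0$. By Lemma \ref{recursion} and induction, $\beta(r)\leq C'r(\log r)^2$ for all $r\geq2$.

Let $\alpha(r)$ be the largest generating rank of $\cG_2(A)$ for $\dim A\leq r$, with $\alpha(1)=0$. If $A\sim A$, $B\sim B$ and $A\sim B$, then $A+B\sim A+B$. So $\alpha(2r)\leq2\alpha(r)+\beta(r)$, and
\[
\alpha(2^j)\leq\sum_{i=0}^{j-1}2^{j-1-i}\beta(2^i)=O(2^jj^3).
\]
Take $j=\lceil\log_2M\rceil$.
\end{proof}

\subsection{The general case}

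\begin{prop}\label{projective}
For every $k\geq2$ there is a constant $C'_k$, independent of $\KK$, such that
\[
\gr(\cG_k(\KK^M))\leq C_k'\,M^{\lceil k/2\rceil}(\log M)^{3\lfloor k/2\rfloor}\qquad(M\geq k).
\]
\end{prop}
\begin{proof}
Let $k\geq3$ and let $\Sigma$ be a subspace of $\cG_k(\KK^M)$. Call a $2$-subspace $L$ \emph{full} if all $k$-subspaces through $L$ are in $\Sigma$.

The full $2$-subspaces form a subspace of $\cG_2(\KK^M)$. Indeed, let $L_1,L_2,L_3$ be distinct members of a pencil, with $L_1$ and $L_2$ full, and let $X\supset L_3$ be a $k$-subspace. If $X\supset L_1$, then $X\in\Sigma$. Otherwise $X\cap(L_1+L_2)=L_3$. Writing $X=L_3\oplus T$, we see that the three spaces $L_i\oplus T$ lie in a pencil, so again $X\in\Sigma$.

The $k$-subspaces through $L$ form a copy of $\cG_{k-2}(\KK^{M-2})$. Therefore
\[
\gr(\cG_k(\KK^M))\leq\gr(\cG_2(\KK^M))\cdot\gr(\cG_{k-2}(\KK^{M-2})).
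\]
The result follows by induction from Proposition \ref{lines} and $\gr(\cG_1(\KK^M))=M$.
\end{proof}

\section{Polar Grassmannians}\label{polar}

We return to the setting of Section \ref{prelim}. For a subspace $U$ of $V$, let $S_k(U)$ be the set of its singular $k$-subspaces. For $k<n$ this is a subspace of $\cP_k$, and we denote its generating rank by $\gamma_k(U)$. We put $S_0(U)=\{0\}$ and $\gamma_0(U)=1$.

\subsection{Subspaces of bounded dimension}

Our first aim is to bound $\gamma_k(U)$ in terms of $k$ and $\dim U$ alone, even when $\KK$ is not finitely generated. Lemma \ref{hyperplane} and Step 3 of Lemma \ref{base} are adapted from the generating sets built on hyperplanes in \cite[\S3.2]{CGP}.

\begin{lemma}\label{hyperplane}
Let $k\geq1$ and $U'=U\oplus w\KK$, where $w\perp U$ and $U$ contains a hyperbolic subspace $H$ of dimension $2k+2$. Then $\gamma_k(U')\leq\gamma_k(U)+\gamma_{k-1}(U)$.
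\end{lemma}
\begin{proof}
For every singular subspace $M\subseteq U$ of dimension at most $k$ there is a singular vector $x\in U'\setminus U$ with $x\perp M$. Indeed $H\cap M^\perp$ contains a hyperbolic pair $e,e'$, and we can take $x=w+e'+e\lambda$ by \eqref{adjust}.

Let $\Sigma\supseteq S_k(U)$ be a subspace of $\cP_k$. Call $Z\in S_{k-1}(U)$ \emph{full} if $\Sigma$ contains all members of $S_k(U')$ through $Z$. By Lemma \ref{basic}, $Z^\perp\cap U$ contains a hyperbolic $4$-space and is spanned by singular vectors. So, by Corollary \ref{star}, $Z$ is full as soon as $\Sigma$ contains one member of $S_k(U')\setminus S_k(U)$ through $Z$.

Let $Z_1,Z_2$ be full and collinear in $\cP_{k-1}$, and choose $x$ as above for $M=Z_1+Z_2$. As $Z$ runs over the line through $Z_1$ and $Z_2$, the spaces $Z+x\KK$ form a line of $\cP_k$ with two points in $\Sigma$. So every such $Z$ is full. Hence $\gamma_{k-1}(U)$ further generators suffice to make all members of $S_{k-1}(U)$ full. Every member of $S_k(U')$ contains one of them.
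\end{proof}

\begin{lemma}\label{base}
Let $H_r$ denote a hyperbolic space of dimension $2r$. For $k\geq2$,
\[
\gamma_k(H_{k+1})\leq\Big(2k+2+4\binom k2\Big)\gamma_{k-1}(H_k)+\gamma_{k-2}(H_k).
\]
\end{lemma}
\begin{proof}
We may assume $V=H_{k+1}$. Take a hyperbolic pair $e,e'$, put $V_1=\{e,e'\}^\perp$, and let $e_i,e_i'$ $(1\leq i\leq k)$ be a hyperbolic basis of $V_1$. By Lemma \ref{ring} there are $a_1,\dots,a_4\in\KK$ such that $\bar a_1,\dots,\bar a_4$ generate $\KK$ as a left $R$-module.

Call a singular point $p$ \emph{full} for a subspace $\Sigma$ of $\cP_k$ if all singular $k$-subspaces through $p$ are in $\Sigma$. These $k$-subspaces form a copy of $S_{k-1}(H_k)$. So we can make the points
\[
e,\quad e',\quad e_i,\quad e_i',\quad e_i+e_ja_l\qquad(i<j,\ 1\leq l\leq4)
\]
full by using $(2k+2+4\binom k2)\gamma_{k-1}(H_k)$ generators. Let $\Sigma$ contain these generators, and put $\cY=\Sigma\cap S_k(V_1)$.

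\medskip\noindent
\emph{Step 1: if $Z\in S_{k-1}(V_1)$ lies in two members of $\cY$, then its star is contained in $\Sigma$.} The two members are $Z+y\KK$ and $Z+y'\KK$ for a hyperbolic pair $y,y'$. We have $Z^\perp=Z+\langle e,e',y,y'\rangle$, and $e,e'$ are full. So Corollary \ref{star} applies.

\medskip\noindent
\emph{Step 2: $\cY=S_k(V_1)$.} Let $G$ be the group of isometries of $V_1$ which stabilize $\cY$. For a full point $p\in V_1$ and $\lambda\in\Lambda$, the isometry
\[
t_{p,\lambda}:x\mapsto x+p\lambda f(p,x)
\]
belongs to $G$. Indeed, let $Y\in\cY$. If $p\in Y$, then $Y$ is fixed. Otherwise $Z=Y\cap p^\perp$ has dimension $k-1$ and lies in the two members $Y$ and $Z+p\KK$ of $\cY$. Since $t_{p,\lambda}(Y)\supset Z$, Step 1 gives $t_{p,\lambda}(Y)\in\cY$. The same holds for the inverse $t_{p,-\lambda}$.

For a matrix $B=(b_{ij})$ with $b_{ji}=\bar b_{ij}$ and $b_{ii}\in\Lambda$, let $\tau_B$ be the isometry which fixes every $e_i$ and maps $e_j'$ to $e_j'+\sum_ie_ib_{ij}$. Then $\tau_B\tau_{B'}=\tau_{B+B'}$. If $p=\sum_i e_ip_i$, then $t_{p,\lambda}=\tau_B$ with $b_{ij}=p_i\lambda\bar p_j$. Taking $p=e_i$ shows that $\tau_B\in G$ for every diagonal $B$.

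For $i<j$, let $K_{ij}$ be the additive group of those $b\in\KK$ for which $\tau_B\in G$, where $b_{ij}=b$, $b_{ji}=\bar b$ and all other entries are zero. Taking $p=e_i+e_ja_l$ and $\lambda=1$ shows that $\bar a_l\in K_{ij}$. Apply \eqref{weyl} to the transvections at $e_i$ and $e_i'$, with $\mu=\lambda\in\Lambda\setminus\{0\}$ and with $\mu=1$. We find that $G$ contains the map $e_i\mapsto e_i\lambda$, $e_i'\mapsto e_i'\lambda^{-1}$ which fixes the other basis vectors. Conjugation by this map replaces $b$ with $\lambda b$. So $K_{ij}$ is a left $R$-module, whence $K_{ij}=\KK$. Therefore $G$ contains every $\tau_B$.

Put $E=\langle e_1,\dots,e_k\rangle$ and $E'=\langle e_1',\dots,e_k'\rangle$. Then $E'\in\cY$, and the spaces $\tau_B(E')$ are all the members $Y$ of $S_k(V_1)$ with $Y\cap E=0$. So these belong to $\cY$. For the other members we argue by induction on $\dim(Y\cap E)$. Choose a hyperplane $Z$ of $Y$ which does not contain $Y\cap E$. At least two further members of $S_k(V_1)$ pass through $Z$, and each of them meets $E$ exactly in $Z\cap E$. By induction they are in $\cY$, so $Y\in\cY$ by Step 1.

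\medskip\noindent
\emph{Step 3: the remaining subspaces.} By Steps 1 and 2, $\Sigma$ contains every $X\in S_k(V)$ with $\dim(X\cap V_1)\geq k-1$. Any other $X$ has the form
\[
X(T,u,v)=T+\langle e+u,e'+v\rangle,
\]
where $T=X\cap V_1\in S_{k-2}(V_1)$, and $u,v\in V_1\cap T^\perp$ are singular with $f(u,v)=-1$.

Fix $T$, and suppose that one such $X(T,u,v)$ lies in $\Sigma$. In the star of $T+(e+u)\KK$, the members contained in $e^\perp$ form a hyperplane. They meet $V_1$ in dimension $k-1$, so they lie in $\Sigma$. By (M), $X(T,u,v_1)\in\Sigma$ for every admissible $v_1$. In the same way we can change $u$ while keeping $v$ fixed. Now any two independent orthogonal singular vectors $u,u_1$ of the hyperbolic $4$-space $(V_1\cap T^\perp)/T$ admit a common $v$. Any two non-zero singular vectors of that space are joined by a chain of such pairs. Hence all the spaces $X(T,u,v)$ lie in $\Sigma$. In this case we call $T$ \emph{good}.

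Let $T_1,T_2$ be good and collinear in $\cP_{k-2}$. Choose $u,v$ as above in $V_1\cap(T_1+T_2)^\perp$. As $T$ runs over the line through $T_1$ and $T_2$, the spaces $X(T,u,v)$ form a line of $\cP_k$. So every such $T$ is good. Hence $\gamma_{k-2}(V_1)$ further generators make every $T$ good, and then $\Sigma=S_k(V)$.
\end{proof}

\begin{prop}\label{bounded}
There are constants $c(k,j)$, independent of $\KK$ and $q$, such that $\gamma_k(H+U)\leq c(k,j)$ whenever $H$ is hyperbolic of dimension $2k+2$ and $U\subseteq H^\perp$ has dimension $j$.
\end{prop}
\begin{proof}
Use induction on $k$ and, for fixed $k$, on $j$. We can take $c(0,j)=1$, and $c(1,0)=4$ by Lemma \ref{linear}. For $k\geq2$, Lemma \ref{base} bounds $c(k,0)$ in terms of $c(k-1,0)$ and $c(k-2,2)$. For $k,j\geq1$, Lemmas \ref{basic}(3) and \ref{hyperplane} allow us to take $c(k,j)=c(k,j-1)+c(k-1,j+1)$.
\end{proof}

\subsection{Reduction to the projective case}

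Let $2\leq k<n$. Fix a hyperbolic subspace $H$ of dimension $2k+2$ and put $W=H^\perp$, so that $V=H\oplus W$.

\begin{prop}\label{reduction}
If $\dim W\geq k$, then $\gr(\cP_k)\leq c(k,k)\cdot\gr(\cG_k(W))$.
\end{prop}
\begin{proof}
Given a subspace $\Sigma$ of $\cP_k$, call a $k$-subspace $U$ of $W$ \emph{covered} if $S_k(H+U)\subseteq\Sigma$. Any given $U$ can be covered by using $c(k,k)$ generators. Every point of $\cP_k$ lies in $H+U$ for some $U$. So it suffices to prove that the covered subspaces form a subspace of $\cG_k(W)$.

Let $U_1,U_2,U_3$ be distinct members of a pencil, with $U_1$ and $U_2$ covered, and let $X\in S_k(H+U_3)$. We prove that $X\in\Sigma$ by induction on $\dim(X\cap W)$.

Suppose first that $X\cap W=0$. Write $X=Z+x\KK$, where $Z\subseteq H+(U_1\cap U_2)$ has dimension $k-1$. Write $x=x_1+x_2$ with $x_i\in H+U_i$. The projection of $Z$ into $H$ is injective and $f$ is non-degenerate on $H$. So $x_1+h\perp Z$ for some $h\in H$, and then $x_2-h\perp Z$ as well. Thus
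\[
X\subseteq D_1+D_2,\qquad\text{where }D_i=Z^\perp\cap(H+U_i).
\]
By Lemma \ref{basic}, each $D_i$ contains a hyperbolic $4$-space and is spanned by singular vectors. As $U_i$ is covered, $Z+y\KK\in\Sigma$ for every singular $y\in D_i\setminus Z$. Corollary \ref{star} gives $X\in\Sigma$.

Now let $0\neq w\in X\cap W$, and write $X=Z\oplus w\KK$. Choose a hyperbolic pair $e,e'$ in $H\cap X^\perp$. The projection of $X$ into $H$ is orthogonal to $e'$, so it does not contain $e$. Therefore both $Z+e\KK$ and $Z+(w+e)\KK$ meet $W$ exactly in $Z\cap W$. They belong to $S_k(H+U_3)$, hence to $\Sigma$ by induction. As $X$ lies on the line of $\cP_k$ through them, $X\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}

If $\dim W\geq k$, the upper bound follows from Propositions \ref{reduction} and \ref{projective}. If $\dim W<k$, it follows from Proposition \ref{bounded}.

For the lower bound, let $S$ be a finite generating set of $\cP_k$. Start from the partition of $S$ into singletons. Merge two classes whenever their vector spans meet in dimension at least $k-1$, and continue as long as possible. Throughout this process a class of size $s$ spans a subspace of dimension at most $s+k-1$.

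Let $W_1,\dots,W_t$ be the spans of the final classes. For $i\neq j$, no member of $S_k(W_i)$ is equal or collinear to a member of $S_k(W_j)$. So the union of the sets $S_k(W_i)$ is a subspace of $\cP_k$. It contains $S$, hence it is all of $\cP_k$. Since $\cP_k$ is connected, $t=1$. The singular $k$-subspaces span $V$, so $N\leq|S|+k-1$. \qed

\begin{prob}\label{problem}
Let $\KK$ be non-commutative. Is $\gr(\cP_2)=O(N)$? For $k\geq3$, what is the true exponent of $N$ in $\gr(\cP_k)$? Theorem \ref{MT1} only places it between $1$ and $\lceil k/2\rceil$. By Proposition \ref{reduction}, any better upper bound for projective Grassmannians carries over to polar ones.
\end{prob}

\section{Orthogonal dual polar spaces}\label{orth}

In this section $q$ is a non-degenerate quadratic form of finite Witt index $n\geq 2$ on a vector space $V$ over a field, with bilinearization $f$. The dimension of $V$ may be infinite. We use the construction behind the spin embedding (see \cite{Wells}), but we represent points by right ideals of the Clifford algebra. No projective embedding of $\cQ_n$ is then needed.

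\begin{proof}[Proof of Theorem \ref{MT3}]
Let $S$ be a finite generating set of $\cQ_n$. Fix mutually orthogonal hyperbolic pairs $e_i,e_i'$ $(1\leq i\leq n)$. Let $F$ be the set of the $2^n$ singular subspaces spanned by one vector from each pair. The members of $F$ are obtained from $S$ in finitely many steps, each of which adds a point on the line through two earlier points. Choose a subspace $V'$ of finite dimension $M$ which contains the members of $S$ and $F$ and all the intermediate subspaces. Let $C$ be the Clifford algebra of $V'$. It has dimension $2^M$, and $xy+yx=f(x,y)$ for $x,y\in V'$.

For a singular subspace $X\subseteq V'$ with basis $x_1,\dots,x_j$, put $\omega_X=x_1\cdots x_j$. This element is determined by $X$ up to a non-zero scalar. Since $\omega_Xx_i=0$ for all $i$, the right ideal $I(X)=\omega_XC$ has dimension at most $2^{M-j}$.

Let $X=Z+\langle x\rangle$ and $X'=Z+\langle x'\rangle$ be distinct collinear points of $\cQ_n$ contained in $V'$. We may assume that $f(x,x')=1$. Then
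\[
\omega_Z=\omega_Zxx'+\omega_Zx'x\in I(X)+I(X').
\]
Hence $I(X'')\subseteq I(Z)\subseteq I(X)+I(X')$ for every $X''\subseteq V'$ on the line through $X$ and $X'$. It follows that $J=\sum_{X\in S}I(X)$ contains $I(Y)$ for every $Y\in F$.

Finally, expand the product
\[
1=\prod_{i=1}^n(e_ie_i'+e_i'e_i).
\]
Vectors from different pairs anticommute, so each term lies in $I(Y)$ for some $Y\in F$. Thus $J=C$, and $2^M\leq|S|\cdot2^{M-n}$. This proves that $\gr(\cQ_n)\geq2^n$. Under (D), the opposite inequality is the result of \cite{CGP} quoted in the Introduction.
\end{proof}

\end{document}
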